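\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dtw}{\underline{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\spinc}{spin$^c$~}
\newcommand{\HFm}{\mathrm{HF}^-}
\newcommand{\HFi}{\mathrm{HF}^\infty}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\lk}{lk}

\title[Ordinary correction terms and the Thurston norm]{Concordance bounds on the Thurston norm from ordinary correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Celoria and Golla showed that twisted correction terms bound the Thurston norm throughout the strong concordance class of a $2$-component link. We give a simpler proof. A pigeonhole argument in a surgery exact triangle replaces the twisted correction terms of $0$-surgery with the ordinary correction terms of $\pm1/n$-surgery. The same argument then reduces the bound to connected sums of genus-one knots in $S^3$. No twisted correction term has to be computed.
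\end{abstract}

\maketitle

\section{Introduction}

Let $L=K_0\cup K_1$ be a link in $S^3$ with $\lk(K_0,K_1)=0$. We write $L'\sim L$ if $L'=K_0'\cup K_1'$ is \emph{strongly concordant} to $L$, that is, if two disjoint smooth annuli in $S^3\times[0,1]$ run from $K_0$ to $K_0'$ and from $K_1$ to $K_1'$. Let $x$ be the Thurston norm~\cite{Th} of the exterior of $L'$. Let $\PD[\mu_0']$ be the class of a surface whose intersection numbers with the meridians of $K_0'$ and $K_1'$ are $1$ and $0$.

This note gives a new proof of the following theorem of Celoria and Golla. In it, $\dtw$ is the twisted correction term of Behrens and Golla~\cite{BG}, taken in the unique torsion \spinc structure.

\begin{thm}[{\cite[Theorem 1.1]{CG}}]\label{t:main}
If $Y$ is the result of $(0,1)$-surgery on $L$, then
\[
\min_{L'\sim L}\left\lceil\frac{x(\PD[\mu_0'])+1}{4}\right\rceil\ \ge\ \frac{\dtw(Y)+\dtw(-Y)+1}{2}.
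\]
\end{thm}

We also recover the stronger version in~\cite{CG}, which allows any non-zero framing on $K_1$ (Theorem~\ref{t:general}).

The proof in~\cite{CG} removes a surface $\Sigma_g$ from $Y\times[0,1]$ to get a cobordism from $Y\#-Y$ to $\Sigma_g\times S^1$. It then applies three theorems from~\cite{BG}: the additivity of $\dtw$, an inequality for $\dtw$ under semidefinite cobordisms, and the computation of $\dtw(\Sigma_g\times S^1)$ for every $g$. The last of these is where the genus enters, and it carries most of the difficulty.

Our proof uses none of the three, and it involves no $3$-manifold with $b_1>1$. Instead we insert a difference of ordinary correction terms between the two sides.

\begin{thm}\label{t:two}
Let $K$ be a knot in a rational homology sphere $Z$, bounding a Seifert surface of genus $g$. Let $Z_r$ be the result of $r$-surgery on $K$, and let $\ft$ be a torsion \spinc structure on $Z_0$. Then
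\begin{align}
\dtw(Z_0,\ft)+\dtw(-Z_0,\ft)+1&\le d(Z_{-1/n},\ft)-d(Z_{1/n},\ft)&&\text{for all large }n,\label{e:first}\\
d(Z_{-1/n},\ft)-d(Z_{1/n},\ft)&\le 2\lceil g/2\rceil&&\text{for all }n\ge1.\label{e:second}
\end{align}
\end{thm}

Here \spinc structures on different surgeries are matched along the knot exterior. The middle quantity is invariant under concordance, so Theorem~\ref{t:main} follows once the Thurston norm is converted into a genus.

Both inequalities come from Lemma~\ref{l:key}, which says that a large surgery sees the correction term of the manifold one started from. Applied to the dual knot in $Z_0$, it gives~\eqref{e:first}. Applied to the bands of a Seifert surface, it moves $K$ into a ball at no cost, and then~\eqref{e:second} is a count of filtration levels.

Several ingredients have precedents. For $Z=S^3$, the comparison between $\dtw(Z_0)$ and $d(Z_{-1})$ is~\cite[Example 3.9]{BG}. Hom, Levine and Lidman~\cite{HLL} used the whole sequence $d(Z_{1/n})$ as a concordance invariant, and they also shift it by passing to the core of a surgery. Hedden and Mark~\cite{HM} let $n$ grow in the same exact triangle as we do, to bound fractional Dehn twist coefficients. Inequality~\eqref{e:second} is a form of the inequalities of Fr{\o}yshov~\cite{Fr} in instanton homology and of Rasmussen~\cite[Theorem 2.3]{Ra} for knots in $S^3$; see~\cite[Section 3]{LMP} for related bounds in rational homology spheres. We prove it without quoting these results. Our reduction to sums of genus-one knots adapts an idea of Sato~\cite[Lemma 3.3]{Sa}, who achieves it in $S^3$ by full twists.

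\subsection*{Organisation of the paper}
Section~\ref{s:prelim} contains two elementary lemmas on Seifert surfaces. In Section~\ref{s:hf} we state the results we quote from Heegaard Floer homology and prove Lemma~\ref{l:key}. The theorems are proved in Section~\ref{s:bounds}.

\subsection*{Notation}
Manifolds are smooth, compact and oriented, and $I=[0,1]$. Floer homology has coefficients in $\F=\Z/2\Z$. We grade $\HFm$ so that the generator of $\HFm(S^3)=\F[U]$ has degree $0$. An element of $\HFm$ is \emph{non-torsion} if no power of $U$ kills it.

\section{Preliminaries}\label{s:prelim}

For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The Thurston norm of an integral class is the least value of $\chi_-$ on a properly embedded representative. The next lemma is a standard cut-and-paste argument; compare~\cite[Lemma 2.2]{CG}.

\begin{lemma}\label{l:norm}
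If $\lk(K_0,K_1)=0$, then $K_0$ has a Seifert surface disjoint from $K_1$ whose genus satisfies $2g-1\le x(\PD[\mu_0])$.
\end{lemma}

\begin{proof}
Take a norm-minimising surface $S$ in the link exterior. If the link is split, compress $S$ until it misses a splitting sphere, and discard the components on the side of $K_1$. Then cap off all inessential boundary circles. These steps preserve the class of $S$ and do not increase $\chi_-$.

A disc component would now show that the corresponding $K_i$ is a split unknot. By the first step this can only happen for $i=0$, and then $g=0$ works. So assume that there are no disc components.

Since the linking number vanishes, $\partial S$ is homologous to the Seifert longitude on the torus around $K_0$, and to zero on the torus around $K_1$. As long as two adjacent boundary circles have opposite orientations, join them by the annulus between them, pushed into the interior. In the absence of discs this preserves $\chi_-$. We end with a single boundary circle, a longitude of $K_0$, and the component containing it is the required surface.
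\end{proof}

Let $K$ be a null-homologous knot in a rational homology sphere $Z$, with exterior $E$, meridian $\mu$ and Seifert longitude $\lambda$. For $n\in\Z$, the manifold $Z_{1/n}$ is the filling of $E$ along $\mu+n\lambda$. Its core is again null-homologous, with longitude $\lambda$ and the same Seifert surfaces as $K$. The restriction $H^2(Z_{1/n})\to H^2(E)$ is onto, and its kernel is generated by the dual of the core, so it is an isomorphism. Thus a \spinc structure on any filling of $E$ determines one on each $Z_{1/n}$, including $Z$ itself. We denote them all by the same letter.

\begin{lemma}\label{l:ball}
Let $K\subset Z$ bound a Seifert surface $\Sigma$ of genus $g\ge 1$. There is a link $A\subset Z$ with the following property. For every integral framing, $A$ can be isotoped off $\Sigma$ in such a way that, after surgery on $A$, the surface $\Sigma$ lies in a ball, where $K$ is a connected sum of $g$ knots of genus at most one.
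\end{lemma}

\begin{proof}
Cut $\Sigma$ along $g-1$ arcs into punctured tori. The arcs thicken to discs $D_1,\dots,D_{g-1}$, which cut a regular neighbourhood $H$ of $\Sigma$ into handlebodies of genus two. Cutting each of these once more, we write $H$ as a boundary connected sum of solid tori $N_1,\dots,N_{2g}$. Let $A$ consist of their cores.

A framing of $A$ is a choice of longitudes $c_i\subset\partial N_i$. We take them disjoint from the cutting discs, so that $c_i\subset\partial H$. Push the $i$-th core along the annulus joining it to $c_i$, until it lies just outside $H$. It is now parallel to $c_i$, and $c_i$ is still its framing curve.

After the surgery, the $c_i$ therefore bound disjoint discs outside $H$. Adding the thickened $i$-th disc to $N_i$ gives a ball, so adding all of them to $H$ gives a ball $B\supset\Sigma$. The discs $D_j$ are properly embedded in $B$, and each meets $\Sigma$ in one arc. They split $K$ into $g$ summands, each bounding a punctured torus.
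\end{proof}

\section{Heegaard Floer homology}\label{s:hf}

For a \spinc cobordism $(X,\fs)$ whose ends carry torsion \spinc structures, put
\[
\Delta(X,\fs)=\tfrac14\bigl(c_1(\fs)^2-2\chi(X)-3\sigma(X)\bigr).
\]
This is the degree of the induced map on Floer homology, twisted or not~\cite[Section 7]{OSfour}.

The correction term $d(Z,\ft)$ of a rational homology sphere is the largest degree of a non-torsion element of $\HFm(Z,\ft)$. It is additive under connected sums and changes sign with the orientation~\cite[Section 4]{OSabs}. If $(X,\fs)$ is a negative definite cobordism from $(Z,\ft)$ to $(Z',\ft')$ with $b_1(X)=0$, then~\cite[Theorem 9.6]{OSabs} gives
\begin{equation}\label{e:definite}
d(Z,\ft)+\Delta(X,\fs)\le d(Z',\ft').
\end{equation}
In particular, $d$ is invariant under \spinc homology cobordism.

The only estimate we need for specific knots is the following.

\begin{lemma}\label{l:S3}
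If $J\subset S^3$ is a connected sum of $g$ knots of genus at most one, then $d(S^3_{1/m}(J))\ge-2\lceil g/2\rceil$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Call a cycle in the knot Floer complex $\mathrm{CFK}^\infty$ \emph{generating} if it represents the non-zero homology class of degree $0$. By~\cite[Proposition 1.6]{NW} we have $d(S^3_{1/m}(J))=-2V_0(J)$, where $V_0(J)$ is the least $k$ such that $\{i\le k,\ j\le k\}$ contains a generating cycle.

Every knot has a generating cycle in $\{i\le0\}$ and one in $\{j\le0\}$. For a knot of genus at most one, the complex may be taken to lie in $\{|i-j|\le1\}$~\cite[Theorem 5.1]{OSknot}. These cycles then lie in $\{i\le0,\ j\le1\}$ and $\{i\le1,\ j\le0\}$ respectively. The complex of a connected sum is the tensor product of those of the summands~\cite[Theorem 7.1]{OSknot}. Using the two kinds of cycle alternately, we get a generating cycle for $J$ in $\{i\le\lfloor g/2\rfloor,\ j\le\lceil g/2\rceil\}$.
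\end{proof}

We turn to twisted coefficients. Let $\gamma$ be a framed knot in a closed $3$-manifold $M$, and let $M_n$ be the surgery on $\gamma$ whose framing is the given one plus $n$ meridians. Let $W\colon M\to M_0$ be the trace of the surgery with the given framing. Let $X_n\colon M_n\to M$ be the trace of the $n$-th surgery, turned around and with its orientation reversed.

Put $R=\F[t,t^{-1}]$ and $R_n=R/(t^n-1)$, with $t$ in degree $0$. Choose a Heegaard diagram in which one attaching curve is a meridian of $\gamma$, and mark a point on that curve. Weight each holomorphic disc or triangle by $t^k$, where $k$ is the multiplicity of its boundary at the marked point. This defines the groups $\HFm(M;R)$ and $\HFm(M;R_n)$. It also defines the twisted cobordism maps
\[
f_\fs\colon \HFm(M_n)\to\HFm(M;R_n),\qquad G_\fs\colon\HFm(M;R)\to\HFm(M_0)[t,t^{-1}],
\]
for \spinc structures $\fs$ on $X_n$ and on $W$ respectively. All of them commute with $U$. The maps $G_\fs$ are $R$-linear and do not depend on $n$.

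The following triangle goes back to Ozsv\'ath and Szab\'o; see~\cite[Theorem 9.14]{OSprop} and \cite[Theorem 3.1]{OSint}. We quote the general form in~\cite[Section 5]{HM}, where the minus version is Remark 5.3.

\begin{thm}\label{t:triangle}
For every $n\ge1$, after completing with respect to $U$, there is an exact sequence
\[
\HFm(M_n)\xrightarrow{\ f\ }\HFm(M;R_n)\xrightarrow{\ h\ }\HFm(M_0).
\]
Here $f=\sum_\fs f_\fs$, and $h$ counts those triangles for $W$ whose total weight is $1\in R_n$. Thus, if $\bar\xi$ is the reduction of $\xi\in\HFm(M;R)$, then $h(\bar\xi)$ is the sum of the coefficients of the powers $t^{kn}$, $k\in\Z$, in $\sum_\fs G_\fs(\xi)$.
\end{thm}

In a torsion \spinc structure $\ft$, completion only replaces the direct sum of the graded pieces by their product. We use the theorem in two cases.
\begin{itemize}
\item[(a)] $M$ is a rational homology sphere. Then $\HFm(M,\ft;R)\cong\HFm(M,\ft)\otimes R$, and $\dtw(M,\ft)=d(M,\ft)$.
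\item[(b)] $b_1(M)=1$ and $\gamma$ generates $H_1(M)$ modulo torsion. Then $\HFm(M,\ft;R)$ is the fully twisted group, and $\HFi(M,\ft;R)\cong\F[U,U^{-1}]$ with $t$ acting as the identity~\cite[Theorem 10.12]{OSprop}. The twisted correction term $\dtw(M,\ft)$ is the largest degree of a non-torsion element of $\HFm(M,\ft;R)$~\cite[Section 3]{BG}.
\end{itemize}

\begin{lemma}\label{l:key}
Assume \textup{(a)} or \textup{(b)}, and let $\ft$ be a torsion \spinc structure on $M$. For every large $n$ there is a \spinc structure $\fs$ on $X_n$, extending $\ft$, such that
\[
\dtw(M,\ft)\le d(M_n,\fs|_{M_n})+\Delta(X_n,\fs).
\]
\end{lemma}

Case (a) also follows from the large surgery theorem~\cite[Section 4]{OSrat}, but one argument covers both cases.

\begin{proof}
In case (a), increase the given framing until $W$ is positive definite; then $X_n$ is negative definite for $n\ge0$. In case (b), $\ft$ extends uniquely over $W$ and over $X_n$. In both cases $M_n$ is a rational homology sphere for $n\ge0$. Below, $\fs$ ranges over extensions of $\ft$.

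Choose $\xi\in\HFm(M,\ft;R)$ of degree $\dtw(M,\ft)$ that remains non-torsion on setting $t=1$. In case (a) this is clearly possible. In case (b) any non-torsion element of that degree will do. Indeed, $t-1$ acts as zero on $\HFi(M,\ft;R)$, so the exact sequence of $0\to R\xrightarrow{t-1}R\to\F\to0$ shows that $\HFi(M,\ft;R)$ injects into $\HFi(M,\ft)$.

Only finitely many of the Laurent polynomials $G_\fs(\xi)$ are non-zero. In case (b) there is only one $\fs$. In case (a) their degrees tend to $+\infty$ with $c_1(\fs)^2$, while the grading of $\HFm(M_0)$ is bounded above. Let $N$ be the total number of non-zero coefficients in these polynomials.

If $n>N$, some residue class modulo $n$ contains none of the exponents that occur. Multiplying $\xi$ by a power of $t$, we may assume that this is the class of $0$. Then $h(\bar\xi)=0$, and so $\bar\xi=f(\eta)$ for some $\eta$. Take the part of this equation in the \spinc structure $\ft$ and in degree $\dtw(M,\ft)$:
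\[
\bar\xi=\sum_\fs f_\fs(\eta_\fs),\qquad \eta_\fs\in\HFm(M_n,\fs|_{M_n})\ \text{ of degree }\ \dtw(M,\ft)-\Delta(X_n,\fs).
\]
This sum is finite, again because there is only one $\fs$ or because the degrees of the $\eta_\fs$ tend to $+\infty$. Now $\bar\xi$ is non-torsion, since it remains so on setting $t=1$. Hence some $\eta_\fs$ is non-torsion, and its degree is at most $d(M_n,\fs|_{M_n})$.
\end{proof}

\section{Bounds on the Thurston norm}\label{s:bounds}

We prove Theorem~\ref{t:main} in the following form; it is the case $p=1$.

\begin{thm}[{\cite[Theorem 4.1]{CG}}]\label{t:general}
Let $L=K_0\cup K_1$ have linking number zero, and let $Y$ be the result of $(0,p)$-surgery on $L$, with $p\ne0$. For every torsion \spinc structure $\ft$ on $Y$ and every $L'\sim L$,
\[
\left\lceil\frac{x(\PD[\mu_0'])+1}{4}\right\rceil\ \ge\ \frac{\dtw(Y,\ft)+\dtw(-Y,\ft)+1}{2}.
\]
\end{thm}

We begin with the two applications of Lemma~\ref{l:key}. In both, $K\subset Z$ is as in Theorem~\ref{t:two}.

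\begin{prop}\label{p:limit}
If $\ft$ is a torsion \spinc structure on $Z_0$, then $\dtw(Z_0,\ft)+\frac12\le d(Z_{-1/n},\ft)$ for all large $n$.
\end{prop}

\begin{proof}
Take $M=Z_0$, and let $\gamma$ be the core of the surgery. It meets a capped-off Seifert surface once, so we are in case (b). Its meridian is $\lambda$, and we frame it by $-\mu$. Then $M_n$ is the filling along $-\mu+n\lambda$, which is $Z_{-1/n}$. The cobordism $X_n$ has Euler characteristic $1$ and zero intersection form, so $\Delta(X_n,\fs)=-\frac12$. It contains $E\times I$, so $\fs$ restricts to $\ft$ at both ends. Now apply Lemma~\ref{l:key}.
\end{proof}

The proof of Theorem~\ref{t:general} does not need it, but~\cite[Theorem 4.1]{BG} applied to $X_n$ gives the opposite inequality. So in fact $\dtw(Z_0,\ft)+\frac12=\lim_{n\to\infty}d(Z_{-1/n},\ft)$.

\begin{prop}\label{p:genus}
For every \spinc structure $\ft$ on $Z$ and every $m\ge1$,
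\[
d(Z,\ft)-d(Z_{1/m},\ft)\le2\lceil g/2\rceil.
\]
\end{prop}

\begin{proof}
If $g=0$, then $Z_{1/m}=Z$. Otherwise, let $\Sigma$ be the Seifert surface and let $A$ be the link of Lemma~\ref{l:ball}. Apply case (a) of Lemma~\ref{l:key} to the components of $A$ one after another, and stack the resulting cobordisms. We obtain a framing of $A$, with surgery $Z'$, and a \spinc structure $\fs$ on the reversed trace $X\colon Z'\to Z$. The cobordism $X$ is negative definite, $\fs$ extends $\ft$, and
\begin{equation}\label{e:sharp}
d(Z,\ft)\le d(Z',\ft')+\Delta(X,\fs),\qquad\text{where }\ft'=\fs|_{Z'}.
\end{equation}

Position the framed link $A$ as in Lemma~\ref{l:ball}. Then $X$ contains $\Sigma\times I$, and in $Z'$ the knot $K$ lies in a ball, where it is a connected sum $J$ of $g$ knots of genus at most one. Doing $1/m$-surgery on $K$ at each level of $K\times I$ turns $X$ into a cobordism
\[
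\widetilde X\colon Z'\# S^3_{1/m}(J)\to Z_{1/m}.
\]

Let $X^\circ$ be the exterior of $K\times I$, which lies in both $X$ and $\widetilde X$. In each of them, $\Sigma\times I$ shows that the core annulus is null-homologous relative to the boundary. Hence, as in Section~\ref{s:prelim}, the restrictions $H^2(X)\to H^2(X^\circ)\leftarrow H^2(\widetilde X)$ are isomorphisms. Dually, $X^\circ$ carries the rational second homology of both cobordisms, so their intersection forms agree. It follows that $\widetilde X$ is negative definite, and that $\fs|_{X^\circ}$ extends over $\widetilde X$ with the same value of $\Delta$. Also $b_1(\widetilde X)=0$, since $\widetilde X$ consists of $2$-handles. By~\eqref{e:definite} and additivity,
\[
d(Z',\ft')+d(S^3_{1/m}(J))+\Delta(X,\fs)\le d(Z_{1/m},\ft).
\]
Combine this with~\eqref{e:sharp} and Lemma~\ref{l:S3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
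Apply Proposition~\ref{p:limit} to $K\subset Z$ and to $K\subset-Z$. Since $(-Z)_{-1/n}=-(Z_{1/n})$, for large $n$ we get
\[
\dtw(Z_0,\ft)+\tfrac12\le d(Z_{-1/n},\ft),\qquad \dtw(-Z_0,\ft)+\tfrac12\le-d(Z_{1/n},\ft).
\]
Their sum is~\eqref{e:first}.

The core of $Z_{-1/n}$ has a Seifert surface of genus $g$, meridian $\mu-n\lambda$ and longitude $\lambda$. Surgery on it with coefficient $1/(2n)$ is the filling along $\mu+n\lambda$, which is $Z_{1/n}$. So~\eqref{e:second} is Proposition~\ref{p:genus} for this knot, with $m=2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Put $Z=S^3_p(K_1)$ and $Z'=S^3_p(K_1')$. Since the linking numbers vanish, $K_0\subset Z$ and $K_0'\subset Z'$ are null-homologous, with the same Seifert longitudes as in $S^3$. In particular $Y=Z_0$.

Take the exterior of a concordance from $L$ to $L'$, and fill it with slope $p$ along the annulus from $K_1$ to $K_1'$. The result is a homology cobordism between the exteriors of $K_0\subset Z$ and $K_0'\subset Z'$, and it carries $\ft$ to some $\ft'$. Filling along the other annulus gives \spinc homology cobordisms from $(Z_{\pm1/n},\ft)$ to $(Z'_{\pm1/n},\ft')$.

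By Lemma~\ref{l:norm}, $K_0'$ bounds a surface in $Z'$ of genus $g\le(x(\PD[\mu_0'])+1)/2$. For large $n$, apply~\eqref{e:first} to $Z$ and~\eqref{e:second} to $Z'$:
\begin{align*}
\dtw(Y,\ft)+\dtw(-Y,\ft)+1&\le d(Z_{-1/n},\ft)-d(Z_{1/n},\ft)\\
&=d(Z'_{-1/n},\ft')-d(Z'_{1/n},\ft')\\
&\le2\left\lceil\frac g2\right\rceil\le2\left\lceil\frac{x(\PD[\mu_0'])+1}{4}\right\rceil.\qedhere
\end{align*}
\end{proof}

\subsection{Knots in $S^2\times S^1$}
The bound of~\cite[Theorem 1.2]{CG} on the geometric winding number follows in the same way. Here concordances lie in $S^2\times S^1\times I$, so for this corollary alone we quote the invariance of $\dtw$ under homology cobordism~\cite[Corollary 4.2]{BG}.

\begin{cor}
Let $Y$ be the result of $+1$-surgery on a null-homologous knot $K\subset S^2\times S^1$. If a knot $K'$ concordant to $K$ meets a non-separating sphere transversely in $w$ points, then $\dtw(Y)+\dtw(-Y)+1\le2\lceil w/4\rceil$.
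\end{cor}

\begin{proof}
The $+1$-surgery $Y'$ on $K'$ is homology cobordant to $Y$. Tubing the sphere along $K'$ gives a connected non-separating surface of genus $w/2$ in $Y'$. Do an integral surgery on a curve that meets this surface once. The result is a homology sphere in which the dual knot bounds the punctured surface and has $Y'$ as its $0$-surgery. Now apply Theorem~\ref{t:two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. \textbf{9} (2018), 1--37.

\bibitem{CG}
D.~Celoria and M.~Golla, \emph{Heegaard Floer homology and concordance bounds on the Thurston norm}, with an appendix with A.~S.~Levine, arXiv:1806.10562.

\bibitem{Fr}
K.~A.~Fr{\o}yshov, \emph{An inequality for the $h$-invariant in instanton Floer theory}, Topology \textbf{43} (2004), 407--432.

\bibitem{HM}
M.~Hedden and T.~E.~Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018), 1--39. Numbering as in arXiv:1501.01284.

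\bibitem{HLL}
J.~Hom, A.~S.~Levine and T.~Lidman, \emph{Knot concordance in homology cobordisms}, arXiv:1801.07770.

\bibitem{LMP}
T.~Lidman, A.~N.~Miller and J.~Pinz\'on-Caicedo, \emph{Linking number obstructions to satellite homomorphisms}, arXiv:2207.14198.

\bibitem{NW}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OSabs}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSknot}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSprop}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{OSfour}
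P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{OSint}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{OSrat}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Ra}
J.~Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\bibitem{Sa}
K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem{Th}
W.~P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
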